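\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\sepgon}{sepgon}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{subject}{2020 Mathematics Subject Classification}
\newtheorem*{keywords}{Keywords}

\title{Differentials on separating $(M-2)$-curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A separating $(M-2)$-curve of genus $g$ is the double of a torus with
$g-1$ holes. Coppens proved that, for $g\geq 4$, the curves of
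separating gonality $g-1$ form the closure in Teichm\"uller space of
the curves that are not of special type. He also proved that both
types occur, and that some of these curves have an isolated real
$g^1_{g-1}$. We give a short proof of these results using the signs of
real holomorphic differentials. The examples become explicit: they are
doubles of a square torus with slits.
\end{abstract}

\begin{subject}
14H51; 14P25; 30F30
\end{subject}

\begin{keywords}
real curve, holomorphic differential, separating gonality, special
type, slit torus
\end{keywords}

\section{Introduction}

Let $X$ be a real curve of genus $g\geq 3$. All curves are smooth,
projective and geometrically irreducible, and morphisms are defined
over $\R$. One calls $X$ a \emph{separating $(M-2)$-curve} if $X(\R)$
consists of $g-1$ circles $C_1,\dots,C_{g-1}$ which together
disconnect $X(\C)$. A morphism $f:X\to\PP^1$ is \emph{separating} if
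$f^{-1}(\PP^1(\R))=X(\R)$, and the least degree of such a morphism is
the \emph{separating gonality} $\sepgon(X)$.

A morphism $f:X\to\PP^1$ has \emph{odd parity} on $C_i$ if its fibers
over $\PP^1(\R)$ have odd degree on $C_i$. We call the component $C_j$
\emph{special} if $f(C_j)=\PP^1(\R)$ whenever $f$ has degree $g$ and
odd parity on all $C_i$ with $i\neq j$. As in \cite{Cop14}, the curve
is \emph{of special type} if it has a special component. The first
example is a plane quartic with two nested ovals, where the outer oval
is special.

Write $T_g$ for the Teichm\"uller space of separating $(M-2)$-curves
of genus $g$. Let $T_{g,s}$ be the locus of curves of special type,
$T_{g,ns}$ its complement, and $T_{g,k}$ the locus where the
separating gonality is $k$. Our purpose is to reprove the results of
\cite{Cop14}, which we collect as follows.

\begin{main}[Coppens]
Let $g\geq 3$.
\begin{enumerate}
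\item The complement of $T_{g,g-1}$ is $T_{g,g}$. It is open,
non-empty and contained in $T_{g,s}$.
\item On a curve of special type, every $g^1_{g-1}$ of odd degree on
all real components is half-canonical.
\item If $g\geq 4$, then $T_{g,ns}$ is open and non-empty, and
$\overline{T_{g,ns}}=T_{g,g-1}$.
\item There are curves of special type with separating gonality $g-1$.
For each of them $W^1_{g-1}(\R)$ has an isolated point.
\end{enumerate}
\end{main}

The first sentence of (1) is a case of Gabard's bound \cite{Gab}, and
the fact that both gonalities occur goes back to \cite{Cop13}. The
proof in \cite{Cop14} takes as input Gabard's bound and the existence
of curves of separating gonality $g-1$. It produces curves of special
type by induction on the genus, smoothing nodal canonical curves. For
(3) it uses Horikawa's deformation theory and the dimension of the
locus of half-canonical pencils, and for (4) the connectedness of
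$T_g$. Part (1) was later applied to plane curves by Manzaroli
\cite{Man}. We know of no other proof of the theorem.

None of those tools is used here. Lemma \ref{translation} says that
$C_j$ is special exactly when every real holomorphic differential with
a zero on each of the other components has a zero on $C_j$. One
winding number then gives both Gabard's bound for these curves and the
inclusion $T_{g,g}\subset T_{g,s}$ (Proposition \ref{linking}). A
perturbation of a differential with a double zero gives (2)
(Proposition \ref{signs}), and pushing that zero off the real locus
gives the closure statement (Theorem \ref{closure}). For the examples
we double a torus with $g-1$ parallel slits. If one slit is longer
than all the others together, the curve lies in $T_{g,g}$ (Theorem
\ref{existence}). The case of equality gives (4) (Proposition
\ref{equality}). We need only textbook facts on curves and on the
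topology of $T_g$. The general position theorem is used once, to avoid
base points, where \cite{Cop14} uses Martens' theorem.

Several ideas come from earlier work. From \cite{Cop14} we keep the
parity counts, the pencils $|K_X-Q|$ with $Q$ moving on $g-2$ real
components, and the choice of a canonical divisor with a double point
on the special component. Lemma \ref{relation} is a variant of a
criterion of Orevkov \cite[Lemma 3.2]{Ore}, in the form given by Magin
\cite{Mag}. Mikhalkin and Orevkov \cite{MO} draw from it the same kind
of sign information as we do in Proposition \ref{signs}. Examples of
separating pencils of canonical divisors, as in Lemma \ref{plane}, are
discussed by Kummer and Shaw \cite[Section 2]{KS}. Slit tori are
classical in conformal mapping (see \cite{Shi}). The deformation in
Theorem \ref{closure} is a real version of the operation of breaking
up a zero of an abelian differential (see \cite{KZ}).

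\section{Preliminaries on real differentials}

Throughout, $X$ is a separating $(M-2)$-curve and $n=g-1\geq 2$.
Choose a component $X^+$ of $X(\C)\setminus X(\R)$ and orient
$C_1,\dots,C_n$ as its boundary. We put
$\Pi=C_1\times\dots\times C_n$ and identify $P\in\Pi$ with the divisor
$P_1+\dots+P_n$.

A separating morphism maps $X^+$ into a half-plane. It is therefore
unramified along $X(\R)$ and makes each $C_i$ a covering of
$\PP^1(\R)$. So its degree is at least $n$, with equality exactly when
its real fibers belong to $\Pi$. We call $P\in\Pi$ \emph{separating}
if it is a fiber of a separating morphism. Thus $\sepgon(X)=g-1$ if
and only if some $P\in\Pi$ is separating.

Let $\Omega$ be the space of real holomorphic differentials on $X$, a
real vector space of dimension $n+1$. By evaluating on a fixed
positive tangent vector field along $X(\R)$, we regard each
$\omega\in\Omega$ as a real function on $X(\R)$. Counting
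multiplicities, a non-zero $\omega$ has $2n$ zeros on $X(\C)$ and an
even number of zeros on each circle $C_i$. Hence:
\begin{enumerate}
\item[(Z)] If a non-zero $\omega\in\Omega$ has a zero on every $C_i$,
then it has exactly two zeros on every $C_i$ and no non-real zero.
\end{enumerate}

\begin{lemma}\label{relation}
Let $P\in\Pi$. Any $n-1$ of the linear forms
$\omega\mapsto\omega(P_i)$ on $\Omega$ are independent. All $n$ of
them are dependent if and only if $P$ is separating, and in that case
there are $c_1,\dots,c_n>0$ with
\begin{equation}\label{positive}
c_1\omega(P_1)+\dots+c_n\omega(P_n)=0\qquad\text{for all }
\omega\in\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Suppose the forms given by the points of a divisor $D\leq P$ are
dependent. By Riemann--Roch there is a non-constant real function $f$
whose polar divisor is at most $D$. A component containing a pole of
$f$ contains just one, which is simple, so it is mapped onto
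$\PP^1(\R)$. There are $\deg f$ such components, so they make up all
of $f^{-1}(\PP^1(\R))$. This set contains $X(\R)$. Hence $f$ is
separating, its polar divisor is $P$, and $D=P$.

Conversely, let $P$ be the divisor of zeros of a separating function
$u$. We may assume $u$ maps $X^+$ to the upper half-plane. Then $u$ is
a local parameter at each $P_i$ which increases along $C_i$, and the
residue theorem for $\omega/u$ gives \eqref{positive}.
\end{proof}

\begin{lemma}\label{plane}
There is a $2$-dimensional subspace $V\subset\Omega$ whose non-zero
elements have two simple zeros on each $C_i$ and no other zeros. If
$X$ is hyperelliptic, then $n=2$ and the hyperelliptic map is
separating.
\end{lemma}

\begin{proof}
By Stokes' theorem on $X^+$, the $n$ periods $\int_{C_i}\omega$ have
sum zero. So they all vanish on a subspace $V$ of dimension
$(n+1)-(n-1)=2$. A non-zero element of $V$ changes sign on each $C_i$,
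and (Z) applies.

Every real point is a zero, necessarily simple, of some non-zero
element of $V$. At a ramification point of a hyperelliptic map, all
holomorphic differentials have even order. So such a map is unramified
along $X(\R)$ and sends each $C_i$ onto $\PP^1(\R)$. As its degree is
$2$, the second claim follows.
\end{proof}

We recall the general position theorem \cite[Chapter III, \S1]{ACGH}
for a non-hyperelliptic complex curve of genus $g$. Outside a proper
algebraic subset of $H^0(K)$, a differential has simple zeros, and any
$g-1$ of them impose independent conditions on $H^0(K)$.

\begin{lemma}\label{translation}
The following are equivalent.
\begin{enumerate}
\item[(a)] The component $C_j$ is not special.
\item[(b)] Some $\omega\in\Omega$ has no zero on $C_j$ and has a zero
on every other $C_i$.
\item[(c)] Some $\omega\in\Omega$ has no zero on $C_j$ and changes
sign on every other $C_i$.
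\end{enumerate}
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). There is a morphism of degree $g$, of odd parity
on all $C_i$ with $i\neq j$, having a real fiber $D$ disjoint from
$C_j$. By Riemann--Roch some $\omega\in\Omega$ has divisor $D+Q$ with
$Q$ effective of degree $n-1$. Since $Q$ has odd degree on each $C_i$
with $i\neq j$, it consists of one point on each of them. So $\omega$
satisfies (b).

(b)$\Rightarrow$(c). For $i\neq j$ choose $Q_i,R_i\in C_i$ with
$\omega(Q_i)=0\neq\omega(R_i)$. Lemma \ref{relation} gives
$\eta\in\Omega$ with $\eta(Q_i)=-\omega(R_i)$ for all $i\neq j$. Then
$\omega+\varepsilon\eta$ satisfies (c) for small $\varepsilon>0$.

(c)$\Rightarrow$(a). If $X$ were hyperelliptic, the divisor of
$\omega$ would be a sum of fibers of the hyperelliptic map. By Lemma
\ref{plane} it would meet both real components or neither. So $X$ is
not hyperelliptic. The differentials satisfying (c) form a non-empty
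open subset of $\Omega$, which is Zariski dense in $\Omega\otimes\C$.
We can therefore take $\omega$ as in the general position theorem.
Write its divisor as $D+Q$, where $Q$ consists of one point on each
$C_i$ with $i\neq j$. Then $\deg D=g$, and Riemann--Roch gives
$h^0(D)=2$ and $h^0(D-x)=1$ for every complex point $x$ of $D$. So $D$
is a real fiber of a morphism of degree $g$. It misses $C_j$ and has
odd degree on the other components.
\end{proof}

Points of $T_g$ are marked curves $X_t$, so their real components are
numbered consistently. We use two standard facts about the topology of
$T_g$ (see \cite{Bers,SS}).
\begin{enumerate}
\item[(T1)] Locally on $T_g$, the curves $X_t$ can be identified with
one smooth surface with involution in such a way that a basis of
$\Omega(X_t)$ varies continuously with $t$.
\item[(T2)] Given quasiconformal homeomorphisms $X\to X_\varepsilon$
which commute with conjugation and whose dilatations tend to $1$, the
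curves $X_\varepsilon$, with the induced markings, tend to $X$ in
$T_g$.
\end{enumerate}

\begin{lemma}\label{open}
For each $j$, the locus in $T_g$ where $C_j$ is not special is open.
In particular $T_{g,ns}$ is open. The locus $T_{g,g-1}$ is closed.
\end{lemma}

\begin{proof}
Use (T1). Condition (c) of Lemma \ref{translation} is stable under
small perturbations. The linear dependence in Lemma \ref{relation} is
a closed condition on $(t,P)$, and $\Pi$ is compact.
\end{proof}

\section{Construction of curves of special type}

Let $E=\C/(\Z+\sqrt{-1}\,\Z)$, with coordinate $z$. Choose $n$
disjoint intervals $I_i=[a_i,b_i]\subset(0,1)$, of lengths $\ell_i>0$.
Cutting $E$ along them gives a compact bordered Riemann surface of
genus $1$ with $n$ boundary circles. The local parameters at the ends
of $I_i$ are $\sqrt{z-a_i}$ and $\sqrt{b_i-z}$. The double $X_I$ of
this surface is a separating $(M-2)$-curve of genus $n+1=g$. Its
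component $C_i$ consists of the two sides of $I_i$, and $z$ maps $C_i$
onto $I_i$. The differential $dz$ is real along the border, so it
extends by reflection to a holomorphic differential on $X_I$.

\begin{theorem}\label{existence}
If $\ell_1>\ell_2+\dots+\ell_n$, then $X_I$ is of special type and has
separating gonality $g$.
\end{theorem}

We deduce this from the following proposition, which holds for every
separating $(M-2)$-curve $X$.

\begin{proposition}\label{linking}
If no $P\in\Pi$ is separating, then $X$ is of special type and
$\sepgon(X)=g$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{existence}]
Suppose $X_I$ has a separating morphism of degree $n$, and let
$P(s)\in\Pi$ be its fiber over $s\in\PP^1(\R)$. The trace of $dz$ is a
holomorphic differential on $\PP^1$, hence zero. So
\[
z(P_1(s))+z(P_2(s))+\dots+z(P_n(s))
\]
is constant. The first term runs through all of $I_1$, while the
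$i$-th term stays in $I_i$. This forces
$\ell_1\leq\ell_2+\dots+\ell_n$, a contradiction. Now apply
Proposition \ref{linking}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linking}]
By Lemma \ref{relation}, the differentials vanishing at a given
$P\in\Pi$ form a line in $\Omega$. Cramer's rule gives a generator
$\omega_P$ of this line which depends continuously on $P$. Let
$\lambda:\Omega\to\C$ be the $\R$-linear map given by evaluation on a
non-zero tangent vector at some non-real point of $X$. By (Z) we
obtain a continuous map
\[
F:\Pi\to\C\setminus\{0\},\qquad F(P)=\lambda(\omega_P).
\]

We first find a loop along which $F$ winds around $0$. By Lemma
\ref{plane}, the map $\lambda:V\to\C$ is injective, hence bijective.
For $|\zeta|=1$ let $\alpha_\zeta\in V$ satisfy
$\lambda(\alpha_\zeta)=\zeta$. On $C_i$ there is exactly one point
$P_i(\zeta)$ where $\alpha_\zeta$ passes from negative to positive
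values. It is a simple zero, so it depends continuously on $\zeta$.
This defines a loop $P(\zeta)$ in $\Pi$. Since $\omega_{P(\zeta)}$ is
a non-zero real multiple of $\alpha_\zeta$, the quotient
$F(P(\zeta))/\zeta$ is real and non-zero. So $F$ has winding number
$1$ along this loop.

The fundamental group of the torus $\Pi$ is generated by its factors.
Hence there is an index $j$ such that $F$ has non-zero winding number
along the circle $\{Q+x:x\in C_j\}$ for one, and by homotopy for
every, $Q\in\prod_{i\neq j}C_i$.

Fix any such $Q$, and let $W\subset\Omega$ be the space of
differentials vanishing at $Q$. It has dimension $2$ by Lemma
\ref{relation}, and it contains $\omega_{Q+x}$ for all $x\in C_j$. The
numbers $\lambda(\omega_{Q+x})$ meet every ray from $0$ in $\C$.
Therefore $\lambda:W\to\C$ is bijective, and every non-zero
$\omega\in W$ is a multiple of some $\omega_{Q+x}$. In particular
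$\omega$ has a zero on $C_j$. As $Q$ was arbitrary, $C_j$ is special
by Lemma \ref{translation}.

By (Z), the non-zero elements of $W$ have only real zeros. So the
quotient of two independent elements of $W$ is a separating morphism.
Its degree is at most $2n-\deg Q=g$, and degree $g-1$ is excluded by
hypothesis.
\end{proof}

The curves of Proposition \ref{linking} are not hyperelliptic, by
Lemma \ref{plane}. In their canonical embedding every $P\in\Pi$ spans
a hyperplane, and a real hyperplane meeting all $C_i$ with $i\neq j$
also meets $C_j$. So we have also recovered the linking property of
\cite[Proposition 3.2]{Cop14}.

\section{Special type and separating gonality $g-1$}

We begin with part (2) of the theorem, and record the signs of the
differential involved. By Riemann--Roch and Lemma \ref{relation}, the
real divisors of a $g^1_{g-1}$ of odd degree on every $C_i$ are
separating elements of $\Pi$.

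\begin{proposition}\label{signs}
Suppose $C_j$ is special and $P\in\Pi$ is separating. Then $2P$ is the
divisor of some $\omega\in\Omega$ with $\omega\geq 0$ on $C_j$ and
$\omega\leq 0$ on all other components. If $g\geq 4$, then $C_j$ is
the only special component.
\end{proposition}

\begin{proof}
By Lemma \ref{relation}, the differentials vanishing at $P$ form a
space of dimension $2$. So one of them, $\omega\neq 0$, has a multiple
zero at $P_j$. By (Z) it has no other zero on $C_j$, and we may assume
$\omega\geq 0$ on $C_j$.

Suppose $\omega$ is positive somewhere on $C_k$, with $k\neq j$. By
Lemma \ref{relation} there is $\eta\in\Omega$ with $\eta(P_j)>0$ and
$\eta(P_i)=0$ for $i\neq j,k$. Then $\eta(P_k)<0$ by \eqref{positive}.
For small $\varepsilon>0$, the differential $\omega+\varepsilon\eta$
is positive on $C_j$, changes sign on $C_k$, and vanishes at $P_i$ for
$i\neq j,k$. This contradicts Lemma \ref{translation}. Hence
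$\omega\leq 0$ on every $C_k$ with $k\neq j$. All the $P_i$ are
therefore multiple zeros, and the divisor of $\omega$ is $2P$.

This divisor determines $\omega$ up to a real factor. So any special
component has the property that the sign of $\omega$ on it is opposite
to the sign on all the others. If $n\geq 3$, at most one component has
this property.
\end{proof}

\begin{theorem}\label{closure}
If $g\geq 4$, then $\overline{T_{g,ns}}=T_{g,g-1}$.
\end{theorem}

\begin{proof}
Proposition \ref{linking} gives $T_{g,ns}\subset T_{g,g-1}$, and
$T_{g,g-1}$ is closed by Lemma \ref{open}. It remains to approximate a
curve $X$ in $T_{g,g-1}\cap T_{g,s}$ by curves in $T_{g,ns}$. Take
$C_j$, $P$ and $\omega$ as in Proposition \ref{signs}.

The real cube root of $3\int_{P_j}\omega$ is a local coordinate $w$ at
$P_j$ in which conjugation is $w\mapsto\overline w$ and
$\omega=w^2dw$. Say it is defined for $|w|<4r$. Let $\chi$ be a smooth
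real function of $|w|$, equal to $1$ for $|w|\leq r$ and to $0$ for
$|w|\geq 2r$. For small $\varepsilon>0$ put
\[
u_\varepsilon=\tfrac13w^3+\varepsilon\chi w .
\]
This function is holomorphic off the annulus $A=\{r\leq|w|\leq 2r\}$.
On $U=\{r/2<|w|<3r\}$ it is a local diffeomorphism with dilatation
$1+O(\varepsilon)$. Use $u_\varepsilon$ as a local coordinate on $U$,
and keep the old charts on $X(\C)\setminus A$. This defines a new
complex structure. Conjugation is still antiholomorphic, because
$u_\varepsilon(\overline w)=\overline{u_\varepsilon(w)}$. We obtain
separating $(M-2)$-curves $X_\varepsilon$, which tend to $X$ by (T2).

The form equal to $du_\varepsilon$ on the coordinate disc and to
$\omega$ elsewhere is a real holomorphic differential on
$X_\varepsilon$. It still vanishes at $P_i$ for $i\neq j$. It has no
zero on $C_j$: for $|w|\leq r$ it equals $(w^2+\varepsilon)\,dw$, and
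on the rest of $C_j$ it is uniformly close to $\omega$, which is
bounded away from zero there. By Lemma \ref{translation}, $C_j$ is not
special on $X_\varepsilon$. The other components are not special on
$X$ by Proposition \ref{signs}, so by Lemma \ref{open} they are not
special on $X_\varepsilon$ for small $\varepsilon$. Hence
$X_\varepsilon$ lies in $T_{g,ns}$.
\end{proof}

We return to the slit tori to get curves on the boundary of
$T_{g,ns}$.

\begin{proposition}\label{equality}
If $\ell_1=\ell_2+\dots+\ell_n$, then $X_I$ is of special type and has
separating gonality $g-1$.
\end{proposition}

\begin{proof}
Move $b_1$ slightly to the right. A diffeomorphism of $E$ which is
$C^1$-close to the identity carries the old slits to the new ones, and
its double is a map as in (T2). So $X_I$ is a limit of curves from
Theorem \ref{existence}. Since $T_{g,s}$ is closed, $X_I$ is of
special type.

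The hypothesis says that $b_1+a_2+\dots+a_n=a_1+b_2+\dots+b_n$. By
Abel's theorem there is an elliptic function $h$ of degree $n$ on $E$
with zeros $b_1,a_2,\dots,a_n$ and poles $a_1,b_2,\dots,b_n$.
Normalize it to be $1$ at an interior point of $I_1$. Then $h$ is
real. On $\R/\Z$ it changes sign exactly at the ends of the intervals,
so it maps every $I_i$ onto $[0,\infty]$. As $\deg h=n$, it takes no
value in $[0,\infty]$ outside these $n$ intervals.

On $E\setminus\bigcup I_i$, therefore, $h$ has a holomorphic square
root $f$ with values in the upper half-plane. This root extends
continuously to the border, with values in $\PP^1(\R)$. By reflection
it extends to a separating morphism on $X_I$. The fiber of $f$ over
$\sqrt{-1}$ is the fiber of $h$ over $-1$, so $\deg f=n$.
\end{proof}

\begin{corollary}\label{both}
The locus $T_{g,g}$ is the complement of $T_{g,g-1}$, and it is a
non-empty open subset of $T_g$ contained in $T_{g,s}$. If $g\geq 4$,
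then $T_{g,ns}$ is also open and non-empty.
\end{corollary}

\begin{proof}
The first statement follows from Proposition \ref{linking}, Theorem
\ref{existence} and Lemma \ref{open}. For $g\geq 4$, the closure of
the open set $T_{g,ns}$ is $T_{g,g-1}$, which is non-empty by
Proposition \ref{equality}.
\end{proof}

Together with Proposition \ref{equality}, the next corollary gives
part (4) and completes the proof of the theorem of the introduction.

\begin{corollary}\label{isolated}
If $X$ is of special type and $P\in\Pi$ is separating, then the class
of $P$ is an isolated point of $W^1_{g-1}(X)(\R)$.
\end{corollary}

\begin{proof}
Since $X(\R)\neq\emptyset$, every point of $\Pic^{g-1}(X)(\R)$ is the
class of a real divisor, and the parities of its degrees on the $C_i$
are locally constant functions of that point \cite{GH}. So a point of
$W^1_{g-1}(X)(\R)$ near the class of $P$ is the class of some
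$P'\in\Pi$ with $h^0(P')\geq 2$. By Lemma \ref{relation}, $P'$ is
separating, and by Proposition \ref{signs} it is half-canonical. There
are only finitely many half-canonical classes.
\end{proof}

\begin{remark}
The hypothesis $g\geq 4$ in Theorem \ref{closure} is necessary. The
locus $T_{3,2}$ is non-empty by Proposition \ref{equality}. Its curves
are hyperelliptic, so both of their components are special, as the
proof of Lemma \ref{translation} shows. With Proposition \ref{linking}
this gives $T_{3,ns}=\emptyset$.
\end{remark}

\end{document}
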